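# Interference of "Bad" Codes: The Gaussian Z-Interference Channel to Within a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a code that is decoded at one Gaussian receiver and interferes with a second transmission at a weaker receiver. We prove that time-shared Gaussian inputs give the optimal trade-off between the information the code delivers only to its own receiver and the information left to the interfered user. This holds for every blocklength, all powers and all noise levels. It follows that superposition coding with power control achieves the capacity region of every weak Gaussian Z-interference channel to within 0.066 bit. The gap vanishes as the power at the interfered receiver grows, and it is zero under an explicit condition. When the interfering message is confidential and the other encoder is deterministic, we find the exact capacity region for all weak-interference parameters.

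## I. Introduction

A code that operates below capacity may do less harm to other users than a capacity-achieving one. Bustin and Shamai [1] measured this harm by the minimum mean-square error (MMSE) of the codeword at an unintended receiver, and proved that superposition codes have the largest rate for a given MMSE. In their model the unintended receiver has no message of its own. Giving it one produces the Gaussian Z-interference channel, and with it the question behind [1]: does superposition remain optimal when the harm is measured by the rate that the other user actually loses?

Under strong interference the capacity region is known [2], [3]. Under weak interference it has been studied since the work of Sato [4] and Costa [5], which gives the sum capacity. Polyanskiy and Wu [6] established the other corner point. The Han–Kobayashi scheme [2] is within half a bit per real channel use of capacity [7], and to our knowledge this is the best published guarantee valid for all parameters. Sharper outer bounds were found in [8], [9]. Costa [10] showed that time sharing with power control improves on plain superposition, and his "noiseberg" scheme exhausts the Han–Kobayashi region with Gaussian inputs [11]. The preprints [12], [13] announce general Gaussian optimality results. We have neither verified nor used them.

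The difficulty in the converse is to bound from above the entropy of a sum of two non-Gaussian vectors. Costa, Nair, Ng and Wang [14] isolated the relevant functional and conjectured that Gaussian inputs maximize it. This is true when either input is already Gaussian [14], but Liu [15] disproved it in general.

We show that Gaussian inputs do maximize this functional, under average power constraints, once they may be time-shared (Theorem 1). The resulting outer bound meets the superposition region up to one application of Jensen's inequality, whose cost we bound explicitly (Theorem 3).

The proof projects the law of the interference, in relative entropy, onto densities with semiconcave potentials. The projection dominates the original law in convex order. We repeat it at a decreasing sequence of scales and extract from the sequence a distribution of Gaussian variances. Related projections appear in log-concave estimation [16] and in optimal transport [17]. The confinement of a martingale coupling to convex cells is known from martingale transport [18].

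The channel is
$$
\mathbf Y_1=\sqrt{\mathsf{snr}_1}\,\mathbf X+\mathbf N_1,\qquad 
\mathbf Y_0=\sqrt{\mathsf{snr}_0}\,\mathbf X+\tilde{\mathbf X}+\mathbf N_0, \tag{1}
$$
where $0<\mathsf{snr}_0<\mathsf{snr}_1$ and the noises are standard Gaussian in $\mathbb R^n$. The inputs and noises are independent. Codewords satisfy $|\mathbf X|^2\le n$ and $|\tilde{\mathbf X}|^2\le nP$, with $P>0$. Receiver 1 decodes the message of $\mathbf X$, of rate $R_1$. Receiver 0 decodes that of $\tilde{\mathbf X}$, of rate $R_0$. Logarithms are natural, $\mathsf C(x)=\frac12\log(1+x)$, and
$$
I_n(\gamma)=\tfrac1n I(\mathbf X;\sqrt\gamma\,\mathbf X+\mathbf N).
$$

Section II collects definitions and tools, and Section III states the problem. Section IV proves the extremal inequality. Sections V and VI apply it to the channel without and with secrecy. Section VII returns to the MMSE, and Section VIII describes what remains open.

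## II. Preliminary Definitions and Results

### A. Power Schedules

**Definition 1.** A *schedule* is a finitely valued random pair $(\beta,\pi)$ of nonnegative powers with $\mathsf E\beta\le1$ and $\mathsf E\pi\le P$. We put
$$
r(\beta,\pi)=\mathsf C\Big(\frac{\pi}{1+\beta\,\mathsf{snr}_0}\Big),\qquad d(\beta)=\mathsf C(\beta\,\mathsf{snr}_1)-\mathsf C(\beta\,\mathsf{snr}_0).
$$

The set of pairs $(\mathsf Er,\mathsf Ed)$ is convex and compact. Indeed, the laws satisfying the two moment constraints form a weakly compact set, both functions grow sublinearly, and Carathéodory's theorem gives finite support. The same argument applies to the other sets of expectations below.

### B. Superposition Coding

In each slot of a schedule, let $\mathbf X$ have a private layer of power $\beta$ and a common layer of power $u\ge0$, with $\mathsf E(\beta+u)\le1$. Let $\tilde{\mathbf X}$ have power $\pi$. Both receivers decode the common layer first. Gaussian codebooks then achieve [2], [10]
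$$
R_0=\mathsf E\,r(\beta,\pi),\qquad R_0+R_1=\mathsf E\big[\mathsf C(\pi+(\beta+u)\mathsf{snr}_0)+d(\beta)\big]. \tag{2}
$$
Let $\mathcal S$ be the closed convex set of pairs dominated by a pair of this form.

### C. Analytic Tools

For random vectors in $\mathbb R^n$ write $\langle A,B\rangle=\frac1n\mathsf E[A\cdot B]$ and $\|A\|^2=\langle A,A\rangle$.

Let $W=\mathbf X+\sqrt{w_*}\,\mathbf N$ with $\mathbf X$ bounded. Write its density as $e^{-\varphi}$ and put $\xi=\nabla\varphi(W)$. Then $\langle\xi,W\rangle=1$, and $\varphi(x)-|x|^2/2w_*$ is concave. By de Bruijn's identity, which is equivalent to the I-MMSE relation [19], the derivative of $\frac2nh(W)$ in $w_*$ is $\|\xi\|^2$.

We also use two standard results.

*Strassen's theorem* [20]. If two integrable laws satisfy $\int f\,d\nu\le\int f\,d\nu'$ for all Lipschitz convex $f$, then they have a coupling $W\sim\nu$, $S\sim\nu'$ with $\mathsf E[S|W]=W$.

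*Preservation of convexity.* Let $G:\mathbb R^n\to\mathbb R^n$ and $u_0:\mathbb R^n\to\mathbb R$ have bounded derivatives of every positive order. Suppose that the symmetric part of $\nabla G$ is uniformly positive definite. Then
$$
\partial_tu=\operatorname{div}G(\nabla u),\qquad u(\cdot,0)=u_0 \tag{3}
$$
has a classical solution, with $u-u_0$ and its first two spatial derivatives bounded on finite time intervals [21, Ch. V]. If $u_0$ is convex, then so is $u(\cdot,t)$ [22].

## III. Problem Formulation

Put $\tilde I_n=\frac1nI(\tilde{\mathbf X};\mathbf Y_0)$. By the chain rule,
$$\tilde I_n+I_n(\mathsf{snr}_0)=\tfrac1nI(\mathbf X,\tilde{\mathbf X};\mathbf Y_0)\le\mathsf C(\mathsf{snr}_0+P).$$
Fano's inequality therefore gives, up to $o(1)$,
$$
R_0\le\tilde I_n,\qquad R_0+R_1\le\mathsf C(\mathsf{snr}_0+P)+I_n(\mathsf{snr}_1)-I_n(\mathsf{snr}_0). \tag{4}
$$
We seek the optimal trade-off between $\tilde I_n$ and $I_n(\mathsf{snr}_1)-I_n(\mathsf{snr}_0)$, over all $n$ and all inputs. The second quantity is half the area under the MMSE curve of $\mathbf X$ between the two SNRs. Up to a constant, a weighted sum of the two is the functional of [14].

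## IV. The Extremal Inequality

### A. Main Results

**Theorem 1.** *Let $\mathbf X$ be bounded with $\|\mathbf X\|^2\le1$, and let $\tilde{\mathbf X}$ be independent of it with $\|\tilde{\mathbf X}\|^2\le P$. For every $n$ there is a schedule such that*
$$
\tilde I_n\le\mathsf E\,r(\beta,\pi),\qquad I_n(\mathsf{snr}_1)-I_n(\mathsf{snr}_0)\le\mathsf E\,d(\beta).
$$

Time-shared (truncated) Gaussian inputs approach every such pair, so this solves the problem of Section III.

For $W$ as in Section II-C and $s>0$, define
$$
\Phi_s(W)=\frac2n\inf_\psi\mathsf E[\psi(W)-\varphi(W)]\ \ge0,
$$
where the infimum is over $\psi$ such that $\int e^{-\psi}=1$ and $\psi(x)-|x|^2/2s$ is concave. Taking $\psi=\varphi$ shows that $\Phi_s=0$ for $s\le w_*$.

If $X'$ is centered and independent of $W$, then Gibbs' and Jensen's inequalities give $h(W+X')\le\mathsf E\psi(W+X')\le\mathsf E\psi(W)+n\|X'\|^2/2s$. Hence
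$$
\tfrac2nI(X';W+X')\le\Phi_s(W)+\|X'\|^2/s. \tag{5}
$$
The Gaussian counterpart of $\Phi_s$ is
$$
g_s(w)=\max_{x\ge0}\Big[\log\Big(1+\frac xw\Big)-\frac xs\Big]=\Big(\log\frac sw-1+\frac ws\Big)\mathbf 1_{\{w<s\}}.
$$
The next theorem associates a distribution of Gaussian variances with an arbitrary $W$.

**Theorem 2.** *Let $s>w_*$. The infimum defining $\Phi_s(W)$ is attained at $\psi=|x|^2/2s-\chi$ for a Lipschitz convex $\chi$. There is a vector $S$ with density $e^{-\psi}$ and $\mathsf E[S|W]=W$. With $\rho=\|S-W\|^2$ and $A=\xi-\nabla\psi(W)$,*
$$
\Phi_s=\tfrac2n[h(S)-h(W)]-\frac\rho s,\qquad\langle A,W\rangle=\frac\rho s,\qquad\langle A,\xi\rangle\ge\|A\|^2+\frac\rho{s^2}. \tag{6}
$$
*Moreover, there is a measure $\mu\ge0$ on $[w_*,s]$, of mass at most one, such that*
$$
\Phi_s\le\int g_s\,d\mu,\qquad\rho\le\int(s-w)\,d\mu, \tag{7}
$$
*and, for all real $a,b,c$,*
$$
\|aA+b(\xi-cW)\|^2\ge\int\frac{[a(1-w/s)+b(1-cw)]^2}{w}\,d\mu. \tag{8}
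$$

### B. Proof of Theorem 1

Center both inputs. Put $v_*=1/\mathsf{snr}_1$ and $T=1/\mathsf{snr}_0-v_*$. For $0\le t\le T$ let $W_t=\mathbf X+\sqrt{v_*+t}\,\mathbf N$, so that $w_*=v_*+t$. Put $Q=\|W_0\|^2\in[v_*,v_*+1]$ and $\ell_t(v)=\log(1+t/v)$.

**Step 1: Dual form.** We shall prove that, for all $\alpha,s,b>0$,
$$
\alpha\Phi_s(W_T)-\tfrac2n[h(W_T)-h(W_0)]-bQ\le\max_{v\ge v_*}\big[\alpha g_s(v+T)-\ell_T(v)-bv\big]. \tag{9}
$$
We have $2d(\beta)=\log(\mathsf{snr}_1/\mathsf{snr}_0)-\ell_T(v_*+\beta)$. Thus (5) and (9) imply
$$
\alpha\tilde I_n+I_n(\mathsf{snr}_1)-I_n(\mathsf{snr}_0)\le\sup_{\beta,\pi\ge0}\Big[\alpha r+d+\frac b2(1-\beta)+\frac{\alpha(P-\pi)}{2s\,\mathsf{snr}_0}\Big].
$$
By Lagrange duality, the infimum of the right side over $s,b$ is the maximum of $\mathsf E[\alpha r+d]$ over schedules. Theorem 1 then follows by separation from a compact convex set.

Define $v_1>0$ by $b=-\ell_T'(v_1)$, and set
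$$
\begin{aligned}
B_t(v)&=\ell_t(v)-\ell_t(v_1)-\ell_t'(v_1)(v-v_1)\ \ge0,\\
\mathcal B(t)&=\tfrac2n[h(W_t)-h(W_0)]-\ell_t(v_1)-\ell_t'(v_1)(Q-v_1).
\end{aligned}
$$
Both vanish at $t=0$. With $w=v+t$ and $w_1=v_1+t$,
$$
\partial_tB_t(v)=\frac{(1-w/w_1)^2}{w},\qquad\mathcal B'(t)=\|\xi-W_t/w_1\|^2. \tag{10}
$$
Inequality (9) becomes
$$
\alpha\Phi_s(W_T)-\mathcal B(T)\le\max_{v\ge v_*}\Omega(v),\qquad\Omega(v)=\alpha g_s(v+T)-B_T(v). \tag{11}
$$

**Step 2: Reductions.** Since $\|\xi\|^2\ge1/(Q+t)$, we have $\mathcal B(T)\ge B_T(Q)$. By (7),
$$
\Phi_s(W_t)\le g_s(v_*+t). \tag{12}
$$
These two bounds prove (11) if $s\le v_*+T$ or $v_1\le v_*$. Exclude these cases. By continuity we may also assume $s\ne v_1+T$.

We may assume that $\Omega$ has a maximizer $v_0<s-T$. If it has none, then $v_1+T>s$ and $\max\Omega=0$. In that case raise $\alpha$ to the minimum of $B_T(v)/g_s(v+T)$ over $[v_*,s-T)$. This creates such a maximizer and only strengthens (11).

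Now $v_0<v_1$, because $\Omega$ is strictly decreasing beyond $v_1$ and $\Omega'(v_1)<0$ when $v_1<s-T$. Also $\Omega(v_0)\ge0$ and $\Omega'(v_0)\le0$, with $\Omega'(v_0)=0$ unless $v_0=v_*$.

Fix $v_0$ and $v_1$. For $t>0$ and a level $s>w_0:=v_0+t$, write
$$
z=\frac s{w_0}-1,\quad p=\frac z{1+z},\quad K(z)=\Big(1+\frac1z\Big)\log(1+z)-1,\quad k=K(z).
$$
Then $g_s(w_0)=pk$ and $w_0g_s'(w_0)=-p$. The function $K$ increases from $0$ to $\infty$ and has positive derivative. Put
$$
B=B_t(v_0),\qquad L=-w_0B_t'(v_0)=w_0\int_0^t\big[(v_0+x)^{-2}-(v_1+x)^{-2}\big]dx,
$$
and define the *critical curve* $z_*(t)$ by $K(z_*)=B/L$. This curve is smooth, and by (10) it has a finite positive limit as $t\downarrow0$.

At $t=T$, the conditions on $\Omega$ say that $\alpha\ge\max\{L/p,B/(pk)\}$, with $\alpha=L/p$ unless $v_0=v_*$. If $v_0=v_*$, then (12) accounts for any excess of $\alpha$ over this maximum. Define
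$$
\Xi=\alpha\Phi_s(W_t)-\mathcal B(t)-\big[\alpha g_s(w_0)-B_t(v_0)\big].
$$
It remains to prove $\Xi\le0$ at $t=T$ in two cases:

- **(a)** $z\ge z_*$ and $\alpha=L/p$;
- **(b)** $z\le z_*$, $\alpha=B/(pk)$ and $v_0=v_*$.

**Step 3: A differential inequality.** Let $\alpha(t)>0$ and $s(t)>w_0$ be continuously differentiable. Put
$$
\zeta=\frac{\alpha(1-\dot s)}{s^2},\qquad m=\sqrt{1+\alpha}-1,\qquad\zeta_*=\frac{2m}s\Big(\frac1s-\frac1{w_1}\Big).
$$
For $0<w\le s$ define
$$
H_0(w)=\frac{\alpha(1-w/s)^2+(1-w/w_1)^2}{w},\qquad H(w)=H_0(w)+\zeta(s-w)-\dot\alpha\,g_s(w).
$$
Direct differentiation gives
$$
H(v+t)=-\frac d{dt}\big[\alpha g_s(v+t)-B_t(v)\big]. \tag{13}
$$

**Lemma 1.** *The function $\Xi$ is nonincreasing on any interval on which:*

1. *$\dot\alpha\ge0$;*
2. *$\zeta\le\max\{0,\zeta_*\}$;*
3. *$H(w_0)\le0$, and $H\ge H(w_0)$ on $[w_*,s]$.*

*Proof.* Apply Theorem 2 at time $t$. At later times keep $\chi$ fixed and renormalize $e^{\chi-|x|^2/2s}$. This bounds the upper right derivative of $\Phi_{s(t)}(W_t)$:
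$$
D^+\Phi\le-\langle A,\xi\rangle+\dot s\rho/s^2 .
$$
Put $A_1=\xi-W_t/w_1$ and $a=\langle A,\xi\rangle-\rho/s^2$, so that $a\ge\|A\|^2$. By (10) and (13),
$$
D^+\Xi\le H(w_0)+\dot\alpha\Phi-\big[\alpha a+\|A_1\|^2+\zeta\rho\big].
$$

We claim that the bracket is at least $\int[H_0+\zeta(s-w)]\,d\mu$. For $\zeta\le0$ this follows from (7) and (8). For $0<\zeta\le\zeta_*$, put $m'=m\zeta/\zeta_*$. By (6), $\zeta\rho=2m'(\langle A,A_1\rangle-a)$. Since $\alpha=2m+m^2\ge2m'+m'^2$, the bracket is at least
$$
(\alpha-2m'-m'^2)\|A\|^2+\|m'A+A_1\|^2 .
$$
Applying (8) to both squares proves the claim.

Hence $D^+\Xi\le H(w_0)-\int H\,d\mu\le0$, by condition 3 and because $\mu$ has mass at most one.

It remains to check lower semicontinuity from the left. For $t'<t$, couple $W_{t'},W_t,S$ as a martingale. Gibbs' and Jensen's inequalities give
$$
\Phi_{s'}(W_{t'})\ge\tfrac2n[h(S)-h(W_{t'})]-(\rho+t-t')/s'.
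$$
By (6), the right side tends to $\Phi_s(W_t)$ as $(t',s')\to(t,s)$. A function that is lower semicontinuous from the left and has $D^+\le0$ is nonincreasing. ∎

To verify the three conditions, put $\mathcal L_cf=w_0[f(w_0)+cw_0f'(w_0)]$. Then $z>k$, and
$$
\mathcal L_zH=\mathcal L_zH_0+\dot\alpha w_0p(z-k),\qquad\mathcal L_kH=\mathcal L_kH_0+\zeta w_0^2(z-k). \tag{14}
$$
Also put
$$
H_*(w)=H_0(w)+\zeta_*(s-w)=\frac{[m(1-w/s)+1-w/w_1]^2}{w}.
$$
The following elementary lemma is proved in Appendix A.

**Lemma 2.**

1. *If $z\ge z_*$ and $\alpha=L/p$, then $\mathcal L_zH_0\le0$.*
2. *If $z\le z_*$ and $\alpha=B/(pk)$, then $s<w_1$ and $\mathcal L_kH_*\ge0$.*
3. *If $s<w_1$, $H(w_0)=0$ and $H'(w_0)\ge0$, then $H\ge0$ on $[w_0,s]$. If moreover $H'(w_0)=0$, then $H\ge0$ on $(0,s]$.*

**Step 4: Choice of paths.**

*The critical curve.* Take $z=z_*(t)$ and $\alpha=L/p=B/(pk)$. The bracket in (13) and its $v$-derivative vanish at $v_0$ for all $t$, so $H(w_0)=H'(w_0)=0$. By (14) and Lemma 2, we have $\dot\alpha\ge0$, $\zeta\le\zeta_*$ and $H\ge0$. Thus $\Xi$ is nonincreasing. As $t\downarrow0$, $\alpha\to0$ and $s$ stays bounded, so $\Xi\to0$ by (12). Hence $\Xi\le0$ on this curve.

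*Case (a).* Move backward from $T$, holding $\alpha$ constant and setting $p=L/\alpha$. Since $L$ decreases to zero as $t\downarrow0$, this path meets the critical curve at a positive time. Until then, (13) gives $H'(w_0)=0$, so $\zeta=H_0'(w_0)<0$. The function $H$ is convex and hence minimal at $w_0$. Also $w_0H(w_0)=\mathcal L_zH_0\le0$. Lemma 1 gives $\Xi(T)\le0$.

*Case (b).* Move backward from $T$ with $\alpha=B/(pk)$ and
$$
\dot s=1-\frac{2(1-s/w_1)}{m+2},
$$
which is the equation $\zeta=\zeta_*$. While $z\le z_*$ we have $0<\dot s<1$. Going backward, $s$ therefore stays bounded and $s-w_0$ stays bounded away from zero. So the solution either meets the critical curve, or continues to $t=0$ with $\alpha\to0$ and $\Xi\to0$.

Along this path $H(w_0)=0$ by (13). Hence $\dot\alpha=H_*(w_0)/g_s(w_0)\ge0$. Also $\mathcal L_kH=\mathcal L_kH_*\ge0$, so $H'(w_0)\ge0$. By Lemma 2, $H\ge0$ on $[w_0,s]=[w_*,s]$. Lemma 1 again gives $\Xi(T)\le0$.

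This proves (11), and hence Theorem 1. ∎

### C. Proof of Theorem 2

We use two lemmas, proved in Appendices B and C.

**Lemma 3.** *Let $s>w_*$ and let $\eta$ be Lipschitz and convex. There is a Lipschitz convex $\chi$ such that $\psi=|x|^2/2s+\eta-\chi$ satisfies $\int e^{-\psi}=1$. There is a vector $S$ with density $e^{-\psi}$ such that*
$$
\mathsf E[S|W]=W,\qquad\mathsf E\chi(S)=\mathsf E\chi(W),\qquad\nabla\chi(S)=\nabla\chi(W)=:U\quad\text{a.s.}
$$

**Lemma 4.** *In the setting of Lemma 3, both $V=U$ and $V=\mathsf E[W|U]$ satisfy*
$$
0\le\langle\xi,V\rangle\le\langle\nabla\psi(S),V\rangle .
$$

**Step 1: The first projection.** Apply Lemma 3 with $\eta=0$. Every admissible $\psi'$ satisfies
$$
\mathsf E\psi'(W)\ge\mathsf E\psi'(S)-\frac{n\rho}{2s}\ge h(S)-\frac{n\rho}{2s}=\mathsf E\psi(W).
$$
So $\psi$ is optimal and the first identity in (6) holds. Integration by parts gives $1=\langle\nabla\psi(S),S\rangle=\langle\nabla\psi(W),W\rangle+\rho/s$, which is the second.

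Since $\langle\nabla\psi(S),U\rangle=\langle\nabla\psi(W),U\rangle$, Lemma 4 gives $\langle A,U\rangle\le0$. The inequality in (6) now follows from $\xi=A+W/s-U$.

**Step 2: A sequence of projections.** Fix a grid $s=s_0>s_1>\dots>s_M=w_*$. For $j<M$, apply Lemma 3 at level $s_j$ with
$$
\eta_0=0,\qquad\eta_j=\Lambda_j\chi_{j-1}\quad(j\ge1),
$$
where the constants $\Lambda_j>0$ are chosen in Step 3. This gives $\chi_j,\psi_j,S_j,U_j$. Put $\rho_j=\|S_j-W\|^2$ and $\psi_M=\varphi$.

The function $\eta_j$ is convex, and $\eta_{j+1}$ has the same mean at $W$ as at $S_j$. Therefore
$$
\mathsf E\psi_j(W)+\frac{n\rho_j}{2s_j}\le h(S_j)\le\mathsf E\psi_{j+1}(S_j)\le\mathsf E\psi_{j+1}(W)+\frac{n\rho_j}{2s_{j+1}} .
$$
For $j=M-1$ the last step uses the concavity of $\varphi-|x|^2/2w_*$. Summing gives
$$
\Phi_s\le\sum_{j<M}\rho_j\Big(\frac1{s_{j+1}}-\frac1{s_j}\Big). \tag{15}
$$

Let $\hat W_j=\mathsf E[W|U_j]=\mathsf E[S_j|U_j]$. Denote the Gram matrix of $\xi-\mathsf E[\xi|U_j]$ and $W-\hat W_j$ by
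$$
\Gamma_j=\begin{pmatrix}J_j&\theta_j\\ \theta_j&D_j\end{pmatrix}.
$$
Then $\theta_j=1-\langle\xi,\hat W_j\rangle$. Lemma 4 and the convexity of $\eta_j$ give
$$
1\ge\theta_j\ge\langle\nabla\psi_j(S_j),S_j-\hat W_j\rangle\ge\frac{D_j+\rho_j}{s_j}+\frac1n\mathsf E\big[\eta_j(W)-\eta_j(\hat W_j)\big]. \tag{16}
$$
The last term is nonnegative. Hence
$$
0\le\theta_j\le1,\qquad\rho_j\le s_j\theta_j-D_j,\qquad w_*\theta_j\le D_j. \tag{17}
$$
The third inequality is the monotonicity of $x/w_*-\nabla\varphi(x)$, applied to the pair $W,\hat W_j$ and averaged.

**Step 3: Ordering the Gram matrices.** Fix the levels before $j$ and let $\Lambda_j\to\infty$. Let $U'$ be a measurable subgradient of $\chi_{j-1}$ at $\hat W_j$. It is a function of $U_j$. By (16), the nonnegative variable
$$
e=\chi_{j-1}(W)-\chi_{j-1}(\hat W_j)-U'\cdot(W-\hat W_j)
$$
has mean at most $n/\Lambda_j$. For every $x$,
$$
\chi_{j-1}(x)\ge\chi_{j-1}(W)+U'\cdot(x-W)-e.
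$$
Since $\chi_{j-1}$ is almost surely differentiable at $W$, it follows that $U'\to U_{j-1}$ in probability.

Bounded continuous functions are dense in $L^2$. So the $L^2$ distance from any fixed square-integrable function of $U_{j-1}$ to the functions of $U_j$ tends to zero. Apply this to $\mathsf E[\xi|U_{j-1}]$ and $\hat W_{j-1}$. Given $\epsilon>0$, we can thus choose the $\Lambda_j$ successively so that $\Gamma_j\preceq\Gamma_{j-1}+\epsilon I$.

The $\Gamma_j$ and $\rho_j$ are bounded, and $\Gamma_0,\rho_0$ do not depend on $\epsilon$. Letting $\epsilon\to0$ along a subsequence, we obtain numbers satisfying (15), (17) and
$$
\Gamma_0\succeq\Gamma_1\succeq\dots\succeq\Gamma_{M-1}\succeq\Gamma_M:=0 .
$$

**Step 4: The measure.** On $[w_*,s]$ let $\Theta(x)=\max_{j\le M}(x\theta_j-D_j)$. By (17), $\Theta$ is convex, vanishes at $w_*$ and has slopes in $[0,1]$. Therefore $\Theta(x)=\int(x-w)_+\,d\mu$ for a discrete measure $\mu$ of mass at most one.

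Start from the line with $j=M$ and follow the maximizing lines. At each atom $w$, the slope increases by $\Delta\theta=\mu(\{w\})$ and $D$ increases by $w\Delta\theta$. The matrices are totally ordered, so $\Delta\Gamma\succeq0$. This forces $\Delta J\ge\Delta\theta/w$. Summing over the atoms gives
$$
\Gamma_0\succeq\int\begin{pmatrix}1/w&1\\1&w\end{pmatrix}d\mu. \tag{18}
$$
Also $\rho_0\le\Theta(s)$. Up to an error that vanishes with the mesh of the grid, (15) is at most
$$
\int_{w_*}^s\frac{\Theta(x)}{x^2}\,dx=\int g_s\,d\mu .
$$
Refine the grid and take a weak limit of the measures. This gives (7) and preserves (18).

Finally, subtract from $aA+b(\xi-cW)$ its conditional mean given $U$. This does not increase its norm, and it removes the term $U$ from $A=\xi-W/s+U$. Inequality (8) then follows from (18). ∎

## V. The Z-Interference Channel

### A. Main Results

**Theorem 3.** *Every achievable pair for the channel (1) satisfies, for some schedule,*
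$$
R_0\le\mathsf Er,\qquad R_1\le\mathsf C(\mathsf{snr}_1),\qquad R_0+R_1\le\mathsf C(\mathsf{snr}_0+P)+\mathsf Ed. \tag{19}
$$
*Conversely, if (19) holds, then superposition coding achieves $(R_0,(R_1-\delta)_+)$, where*
$$
\delta=\min\Big\{0.0451,\ \frac{1-\mathsf{snr}_0/\mathsf{snr}_1}{8(\mathsf{snr}_0+P)}\Big\}\ \text{nats}.
$$

Thus $\delta<0.066$ bit, and the interfered user loses no rate. If either signal arrives at receiver 0 at 20 dB or more, the whole region is determined to within $0.002$ bit.

**Theorem 4.** *For $\beta\in[0,1]$ put*
$$
z=\frac P{1+\beta\,\mathsf{snr}_0},\qquad\tau=\frac{1/\mathsf{snr}_0-1/\mathsf{snr}_1}{\beta+1/\mathsf{snr}_1}.
$$
*Suppose that*
$$
\Big(1+\frac1z\Big)\log(1+z)\ge1+\frac{\log(1+\tau)}\tau. \tag{20}
$$
*Then the superposition pair*
$$
R_0=\mathsf C(z),\qquad R_1=\mathsf C(\beta\,\mathsf{snr}_1)+\mathsf C\Big(\frac{(1-\beta)\mathsf{snr}_0}{1+P+\beta\,\mathsf{snr}_0}\Big) \tag{21}
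$$
*is on the boundary of the capacity region. If (20) holds at $\beta=1$, then the capacity region consists of the pairs dominated by (21) for some $\beta\in[0,1]$.*

For large $\tau$, the threshold on $z$ in (20) is asymptotic to $2(\log\tau)/\tau$. The exact region is therefore obtained at arbitrarily low SNR, provided the interference is weak enough. For example, with $\mathsf{snr}_1=10$ and $\mathsf{snr}_0=0.1$ it is obtained for all $P\ge0.68$.

### B. Proof of Theorem 3

The outer bound follows from (4), Theorem 1 and compactness.

For the gap, it suffices to compare the maxima of $\lambda R_0+R_1$ over (19) and over $\mathcal S$, since both regions have $\max R_0=\mathsf C(P)$. For $0\le\lambda\le1$ the maxima coincide. Indeed, $d$ is concave and increasing, and the choice $\beta=1$, $\pi=P$ attains both $R_1=\mathsf C(\mathsf{snr}_1)$ and $R_0+R_1=\mathsf C(\mathsf{snr}_0+P)+d(1)$.

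Let $\lambda=1+\alpha>1$. The outer maximum is at most $\mathsf C(\mathsf{snr}_0+P)+\max\mathsf E[\alpha r+d]$. Take a maximizing schedule and put $w=\beta+1/\mathsf{snr}_0$. By Lagrange duality there are $s>0$ and $b\ge0$ such that $\pi=\mathsf{snr}_0(s-w)_+$, and every value of $w$ maximizes
$$
f(w)=\alpha g_s(w)-\log\frac w{w-T}-bw,\qquad w\ge1/\mathsf{snr}_0. \tag{22}
$$
Here $w^2f''(w)=\alpha\mathbf 1_{\{w<s\}}+1-w^2/(w-T)^2$. This is strictly increasing below $s$ and negative above $s$. So there is at most one maximizer $w_0<s$ and at most one maximizer $w_1\ge s$.

Optimality forces $\mathsf E\pi=P$, so $w_0$ is used and $s>T$. If $w_1$ is not used, then taking $u=1-\beta$ in (2) leaves no gap.

Otherwise, let $w_0$ and $w_1$ have probabilities $\theta$ and $\kappa=1-\theta$. Raising $w_1$ would increase the objective, so $\mathsf E\beta=1$. Hence
$$
\bar w:=\theta s+\kappa w_1=1+(1+P)/\mathsf{snr}_0 .
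$$
Put $v_1=w_1-T$, so that $v_1\ge\bar w-T$. Let $\delta'$ be the loss in $\lambda R_0+R_1$ of the following scheme.

*If $v_1<s$,* use this schedule with $u=0$. Hoeffding's lemma gives
$$
2\delta'=\log\bar w-\theta\log s-\kappa\log w_1\le\tfrac18\log^2(w_1/s).
$$
Since $w_1/s\le\min\{2,1+T/v_1\}$, this is at most $\min\{0.061,\ T/(8(\bar w-T))\}$.

*If $v_1\ge s$,* put $\bar v=\theta s+\kappa v_1\ge\bar w-T$. In the first slot add a common layer of power $\bar v-s$. In the second slot reduce $w_1$ to $\bar v+T$. The average power and $R_0$ are unchanged, and (2) gives
$$
2\delta'=\log\Big(1+\frac{\kappa T}{\bar v}\Big)-\kappa\log\Big(1+\frac T{v_1}\Big)=\int_{v_1}^{v_1+T}\frac{\theta\kappa\,(y-s)}{y(\theta s+\kappa y)}\,dy .
$$
The integrand is at most $1/(4\bar v)$. Since $s/\kappa+y/\theta\ge(\sqrt s+\sqrt y)^2$, it is also at most
$$
\frac1s\max_{x\ge1}\frac{x-1}{x^2(x+1)}=\frac1s\Big(\frac{\sqrt5-1}2\Big)^5<\frac{0.0902}T .
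$$

In both cases $2\delta'\le\min\{0.0902,\ T/(4(\bar w-T))\}$. Finally,
$$\frac T{\bar w-T}\le\frac{1-\mathsf{snr}_0/\mathsf{snr}_1}{\mathsf{snr}_0+P},$$
so $\delta'\le\delta$. ∎

### C. Proof of Theorem 4

Put $w_0=\beta+1/\mathsf{snr}_0$, $s=w_0(1+z)$ and $\alpha=\tau(1+z)/z$. Consider the function (22) with $b=0$, on $w>T$. Then $f'(w_0)=0$, and (20) says that
$$f(w_0)=\tau K(z)-\log(1+\tau)\ge0.$$

On $[s,\infty)$ we have $f<0$. On $(T,s)$,
$$
wf'(w)=\frac T{w-T}-\alpha\Big(1-\frac ws\Big)
$$
is strictly convex and is positive near both endpoints. If $w_0$ were its last zero, we would have $f(w_0)<f(s)<0$. So $w_0$ is the first of two zeros, and it maximizes $f$ globally.

By the definition of $g_s$, every schedule then satisfies $\mathsf E[\alpha r+d]\le\alpha r(\beta,P)+d(\beta)$. With (19) this gives
$$
(1+\alpha)R_0+R_1\le\mathsf C(\mathsf{snr}_0+P)+\alpha r(\beta,P)+d(\beta),
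$$
and (21) attains equality.

As $\beta$ decreases, both $z$ and $\tau$ increase. So (20) at $\beta=1$ implies (20) for all $\beta$. The pairs (21) then form a boundary curve joining $R_1=\mathsf C(\mathsf{snr}_1)$ to $R_0=\mathsf C(P)$. ∎

## VI. A Confidential Interfering Message

Suppose that the message $M_1$ of $\mathbf X$ must also satisfy $I(M_1;\mathbf Y_0)=o(n)$. Its encoder may be stochastic, while the encoder of $\tilde{\mathbf X}$ is deterministic. Bustin, Vaezi, Schaefer and Poor [23] studied this model and gave an outer bound.

**Corollary 1.** *For all $0<\mathsf{snr}_0<\mathsf{snr}_1$ and $P>0$, the capacity region of this model is the union over schedules of*
$$
R_0\le\mathsf E\,r(\beta,\pi),\qquad R_1\le\mathsf E\,d(\beta).
$$

*Proof.* Put $\mathbf Y'=\mathbf Y_0-\tilde{\mathbf X}$. Receiver 0 recovers $\tilde{\mathbf X}$, so
$$I(M_1;\mathbf Y')\le I(M_1;\mathbf Y_0)+H(\tilde{\mathbf X}|\mathbf Y_0)=o(n).$$
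Couple the noises so that $\mathbf Y'$ is a degraded version of $\mathbf Y_1$. Up to $o(n)$,
$$
nR_1\le I(M_1;\mathbf Y_1|\mathbf Y')\le I(\mathbf X;\mathbf Y_1|\mathbf Y')=n[I_n(\mathsf{snr}_1)-I_n(\mathsf{snr}_0)].
$$
Since $R_0\le\tilde I_n+o(1)$, Theorem 1 gives the converse.

For achievability, use in each slot a random Gaussian wiretap code [24] of power $\beta$ and rate approaching $d(\beta)$. It is secure even when $\tilde{\mathbf X}$ is known. Receiver 0 treats it as noise and attains $r(\beta,\pi)$. ∎

## VII. The MMSE as a Measure of Disturbance

The model of [1] rests on the premise that a large MMSE at the unintended receiver means a large loss for that receiver. Theorem 1 gives this premise a precise form that holds for every decoder. Let $\mathsf{MMSE}(\gamma)=\|\mathbf X-\mathsf E[\mathbf X|\sqrt\gamma\,\mathbf X+\mathbf N]\|^2$.

**Corollary 2.** *Under the assumptions of Theorem 1, some schedule satisfies*
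$$
\tilde I_n\le\mathsf E\,\mathsf C\Big(\frac\pi{1+\beta\,\mathsf{snr}_0}\Big),\qquad\mathsf{MMSE}(\mathsf{snr}_0)\le\mathsf E\,\frac\beta{1+\beta\,\mathsf{snr}_0}.
$$

*Proof.* We have $2d(\beta)\le(\mathsf{snr}_1-\mathsf{snr}_0)\beta/(1+\beta\,\mathsf{snr}_0)$. Divide the second inequality of Theorem 1 by $\mathsf{snr}_1-\mathsf{snr}_0$ and let $\mathsf{snr}_1\downarrow\mathsf{snr}_0$. The claim follows from $2I_n'=\mathsf{MMSE}$ [19] and compactness. ∎

Thus no code with a given MMSE is less harmful than the best time-shared Gaussian interference with at least that MMSE.

## VIII. Conclusions and Discussion

We have shown that time-shared Gaussian inputs solve the extremal problem of Section III for all parameters. In particular, the non-Gaussian inputs of [15], which beat Gaussian inputs of constant power in this problem, cannot beat Gaussian inputs with power control. On the Z-interference channel, no choice of codes or decoders, including soft interference cancellation, gains as much as 0.066 bit over superposition.

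We have not proved that the noiseberg region equals the capacity region when time sharing is needed. The remaining gap has a single source. Inequality (4) bounds $h(\mathbf Y_0)$ through the average received power, whereas a time-shared scheme has different received powers in different slots. Under secrecy this step is absent, and the result is exact.

Our bound on $h(\mathbf Y_0)-h(\sqrt{\mathsf{snr}_0}\,\mathbf X+\mathbf N_0)$ uses the independence of the inputs only through Jensen's inequality in (5). We expect that closing the gap will also require the fact that the covariance of $\tilde{\mathbf X}$ cannot depend on the interfering codeword.

## Appendix

### A. Proof of Lemma 2

The logarithmic mean lies between the geometric and arithmetic means. Hence
$$
\frac x{2+x}\le K(x)\le\sqrt{1+x}-1\le\frac x2. \tag{23}
$$
Put $\tau=t/v_0$, $q=1-w_0/w_1\in(0,1)$, $y=\tau q$ and $\bar K=K(y)$. Substitution gives
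$$
L=\frac{y(\tau+2-q)}{1+y},\qquad B=\frac{y(\bar K+q)}{1+y},\qquad k_*:=\frac BL=\frac{\bar K+q}{\tau+2-q}.
$$
For any $a>0$, with $x=1-w_0/a$,
$$
\mathcal L_c\big[(1-w/a)^2/w\big]=x^2-cx(2-x). \tag{24}
$$

*Part 1.* By (24) and $\alpha p=L$,
$$\mathcal L_zH_0=q^2-zL-zq(2-q).$$
By (23), $z\ge2k\ge2k_*\ge2q/(\tau+2-q)$. Hence
$$
zL\ge\frac{2\tau q^2}{1+\tau},\qquad zq(2-q)\ge\frac{2q^2}{1+\tau},
$$
and so $\mathcal L_zH_0\le-q^2$.

*Part 2.* Put $\omega=2k/(1+k)$. The lower bound in (23) gives $p\le\omega$. The square-root bound gives $p\ge k(2+k)/(1+k)^2$, and hence $p(1+k/2)\ge\omega$. Thus
$$
0\le\omega-p\le pk/2. \tag{25}
$$
Since $k\le k_*$,
$$
q-\omega\ge q-\frac{2k_*}{1+k_*}=\frac{y-2\bar K+q\bar K}{\tau+2+\bar K}>0. \tag{26}
$$
In particular $p<q$, that is, $s<w_1$.

The function $H_*/(1+m)^2$ has the form in (24), with $x=(mp+q)/(1+m)$. It therefore suffices to prove $m(\omega-p)\le q-\omega$.

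Let $\sigma=\sqrt{1+y}$, so that $\sigma\ge1+\bar K$. From $\alpha\ge L/p\ge L/q$ we get $1+\alpha\ge(1+\tau)^2/\sigma^2$. Hence $m+2\ge(\tau+2+\bar K)/\sigma$. Using (25) and $\alpha=m(m+2)$,
$$
m(\omega-p)\le\frac B{2(m+2)}\le\frac{y(\bar K+q)}{2\sigma(\tau+2+\bar K)} .
$$
By (26), it remains to show
$$
y(\bar K+q)\le2\sigma(y-2\bar K+q\bar K).
$$
For fixed $y$ both sides are affine in $q$, so we check the endpoints. At $q=0$,
$$y-2\bar K\ge(\sigma-1)^2\ge\bar K(\sigma-1)\ge\frac{\bar Ky}{2\sigma}.$$
At $q=1$, we have $y(\bar K+1)\le y\sigma\le2\sigma(y-\bar K)$.

*Part 3.* The function $w^2H'(w)$ is a polynomial of degree at most two, with constant term $-(1+\alpha)$. By Rolle's theorem, $H$ has at most three zeros in $(0,s)$, counted with multiplicity. Since $H(0+)=+\infty$ and $H(s)>0$, their number is even, and hence at most two.

The hypotheses place two zeros in $(0,w_0]$, so there is none in $(w_0,s]$. If $H'(w_0)=0$, both zeros are at $w_0$. ∎

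### B. Proof of Lemma 3

Let $F=|x|^2/2s+\eta$. Over finite convex functions $\chi$, minimize
$$
\int e^{-\varphi}(e^a-1-a)\,dx,\qquad a=\chi-F+\varphi .
$$
The integral is finite at $\chi=0$. Since $e^a-1-a\ge(|a|-1)_+$, a minimizing sequence is bounded in $L^1$ on each ball. By convexity it has a locally uniformly convergent subsequence. By Fatou's lemma the limit $\chi$ is a minimizer.

We next show that $\chi$ is Lipschitz. Let $l$ be an affine function supporting $\chi$ at the origin. Since $\mathbf X$ is bounded and $s>w_*$, we have $l-F+\varphi>0$ outside some ball centered at the origin. Let $\tilde\chi$ be the supremum of the affine functions supporting $\chi$ at points of this ball. It is Lipschitz, equals $\chi$ on the ball, and satisfies $l\le\tilde\chi\le\chi$. The integrand is strictly increasing in $a>0$, so minimality forces $\chi=\tilde\chi$.

Put $\psi=F-\chi$. Perturbing $\chi$ by a small positive multiple of a Lipschitz convex $f$ gives
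$$\int f\,(e^{-\psi}-e^{-\varphi})\ge0.$$
Equality holds for constants and for $f=\chi$, since for these both signs of the perturbation are allowed. So $e^{-\psi}$ is a probability density, and Strassen's theorem provides $S$.

The nonnegative variable $\chi(S)-\chi(W)-\nabla\chi(W)\cdot(S-W)$ has mean zero. Hence $\nabla\chi(W)$ is almost surely a subgradient of $\chi$ at $S$. Since $S$ has a density, this subgradient equals $\nabla\chi(S)$. ∎

### C. Proof of Lemma 4

We first prove both inequalities for $V=G(U)$, where $G$ is Lipschitz and monotone. This includes $V=U$. Since $U$ is bounded, we may mollify $G$ and add a small multiple of the identity. We can thus assume that $G$ is as in (3).

Let $\chi^\epsilon$ be a mollification of $\chi$ at scale $\epsilon$. Then
$$
\mathsf E[\xi\cdot G(\nabla\chi^\epsilon(W))]=\mathsf E\operatorname{tr}\big[\nabla G(\nabla\chi^\epsilon(W))\,\nabla^2\chi^\epsilon(W)\big]\ge0 .
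$$
Letting $\epsilon\to0$ gives the first inequality.

For the second, put $f=e^{-\psi}-e^{-\varphi}$ and solve (3) with $u_0=\chi^{\epsilon^2}$. The solution is convex, so $\int fu(\cdot,\epsilon)\ge0$. Also $\int fu_0=O(\epsilon^2)$, because $\int f\chi=0$. Integration by parts gives
$$
-\frac1\epsilon\int_0^\epsilon\!\!\int\nabla f\cdot G(\nabla u)\,dx\,dt\ge-O(\epsilon).
$$
Compare $u$ with $u_0(x_0)\pm c\sqrt{|x-x_0|^2+c't}$, where $c,c'$ depend only on $n$ and the Lipschitz constants of $\chi$ and $G$. This gives $|u-\chi|=O(\sqrt\epsilon)$ uniformly for $t\le\epsilon$. By convexity, $\nabla u$ is then uniformly bounded and tends to $\nabla\chi$ wherever the latter exists. Dominated convergence gives $-\int\nabla f\cdot G(\nabla\chi)\ge0$, which is the second inequality.

It remains to approximate $c(U)=\mathsf E[W|U]$ in $L^2$ by such maps. Let $\chi^*$ be the convex conjugate of $\chi$. Since $W$ lies in the closed convex set $\partial\chi^*(U)$, so does $c(U)$.

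Let $G_\epsilon=\epsilon^{-1}[\mathrm{id}-(\mathrm{id}+\epsilon\,\partial\chi^*)^{-1}]$ be the Yosida approximation. It satisfies $G_\epsilon(U+\epsilon c(U))=c(U)$ and
$$
(G_\epsilon(x)-G_\epsilon(x'))\cdot(x-x')\ge\epsilon|G_\epsilon(x)-G_\epsilon(x')|^2 .
$$
In particular it is $1/\epsilon$-Lipschitz. Choose a map $c_0$, with Lipschitz constant $L_0$, such that $\|c_0(U)-c(U)\|$ is small. Put
$$
G(x)=G_\epsilon(x+\epsilon c_0(x))+\epsilon L_0^2x/4 .
$$
If $\Delta$ is the increment of the first term between $x'$ and $x$, then
$$
\Delta\cdot(x-x')\ge\epsilon|\Delta|^2-\epsilon L_0|\Delta||x-x'|\ge-\epsilon L_0^2|x-x'|^2/4 .
$$
So $G$ is Lipschitz and monotone. Moreover,
$$\|G(U)-c(U)\|\le\|c_0(U)-c(U)\|+\epsilon L_0^2\|U\|/4,$$
which can be made arbitrarily small. ∎

## References

[1] R. Bustin and S. Shamai (Shitz), "MMSE of 'bad' codes," arXiv:1106.1017.

[2] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

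[3] H. Sato, "The capacity of the Gaussian interference channel under strong interference," *IEEE Trans. Inf. Theory*, 1981.

[4] H. Sato, "On degraded Gaussian two-user channels," *IEEE Trans. Inf. Theory*, 1978.

[5] M. H. M. Costa, "On the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 1985.

[6] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[7] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[8] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[9] A. Gohari, C. Nair, and J. Zhao, "On the capacity region of some classes of interference channels," *Proc. IEEE ISIT*, 2024.

[10] M. H. M. Costa, "Noisebergs in Z Gaussian interference channels," *Proc. ITA Workshop*, 2011.

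[11] M. H. M. Costa, A. Gohari, C. Nair, and D. Ng, "A proof of the noiseberg conjecture for the Gaussian Z-interference channel," *Proc. IEEE ISIT*, 2023.

[12] A. K. Khandani, "On the optimality of Gaussian code-books for signaling over a two-users weak Gaussian interference channel," arXiv:2501.14941.

[13] J. M. Cioffi, "The Gaussian multiuser channel capacity region," arXiv:2609.17212.

[14] M. H. M. Costa, C. Nair, D. Ng, and Y. N. Wang, "On the structure of certain non-convex functionals and the Gaussian Z-interference channel," *Proc. IEEE ISIT*, 2020.

[15] J. Liu, "Stability of the Gaussian stationary point in the Han–Kobayashi region for Z-interference channels," arXiv:2209.00163.

[16] L. Dümbgen, R. Samworth, and D. Schuhmacher, "Approximation by log-concave distributions, with applications to regression," *Ann. Statist.*, 2011.

[17] A. Alfonsi, J. Corbetta, and B. Jourdain, "Sampling of probability measures in the convex order by Wasserstein projection," arXiv:1709.05287.

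[18] H. De March and N. Touzi, "Irreducible convex paving for decomposition of multidimensional martingale transport plans," *Ann. Probab.*, 2019.

[19] D. Guo, S. Shamai (Shitz), and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[20] V. Strassen, "The existence of probability measures with given marginals," *Ann. Math. Statist.*, 1965.

[21] O. A. Ladyženskaja, V. A. Solonnikov, and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*. AMS, 1968.

[22] Y. Giga, S. Goto, H. Ishii, and M.-H. Sato, "Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains," *Indiana Univ. Math. J.*, 1991.

[23] R. Bustin, M. Vaezi, R. F. Schaefer, and H. V. Poor, "On the secrecy capacity of the Z-interference channel," *Proc. Int. Zurich Seminar on Communications*, 2016.

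[24] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, 1978.
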